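\documentclass[12pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\numberwithin{equation}{section}

\title{Stable random walks in cones via coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 60G50; secondary 60G40, 60G52, 60F17}
\keywords{Random walk, cone, exit time, harmonic function, coupling, stable meander}

\begin{document}

\begin{abstract}
We give a short proof of the results of Cygan, Denisov, Palmowski and Wachtel on asymptotically stable random walks killed outside a cone: the existence of a positive harmonic function, the tail asymptotics of the exit time, and the conditional functional limit theorem. Their hypothesis on the densities allows one to couple the walk with the stable process one step at a time. The coupling gives two error estimates which are uniform in the starting point, and the harmonic function and the tail asymptotics follow from these by the Markov property. The same proof covers $\alpha=1$, increments without a density, and all proper convex cones.
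\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
A random walk conditioned to stay on a half-line can be studied through the Wiener--Hopf factorisation. For a cone in higher dimensions one compares the walk with its scaling limit instead. Denisov and Wachtel \cite{DW15} did this for walks attracted to Brownian motion. Cygan, Denisov, Palmowski and Wachtel \cite{CDPW} treated walks attracted to an isotropic stable process, by means of a delicate analysis of Green potentials. The aim of the present paper is to prove their theorems in a simpler way.

Let $\{Z(t):t\ge0\}$ be the isotropic $\alpha$-stable process in $\bbR^d$ started at zero, with $\alpha\in(0,2)$, and let $p_Z$ be the density of $Z(1)$. We consider the random walk
\[
S(n)=X(1)+\ldots+X(n),
\]
whose steps are independent copies of a vector $X$. In \cite{CDPW} it is assumed that $\alpha\ne1$, that $\bbE X=0$ if $\alpha>1$, and that $X$ has a density $p_X$ satisfying, for some $\nu>0$,
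\begin{equation}\label{eq:dens}
|p_X(y)-p_Z(y)|\le C(1+|y|)^{-d-\alpha-\nu},\quad y\in\bbR^d.
\end{equation}
We use only the following consequence of these assumptions, see Lemma~\ref{lem:maximal}.
\begin{itemize}
\item[(A)] There is a coupling of $X$ and $Z(1)$ such that $\bbE|X-Z(1)|^p<\infty$ for some $p>\alpha$ and, if $\alpha\ge1$, also $\bbE[X-Z(1)]=0$.
\end{itemize}
Writing $x=(x',x_d)\in\bbR^{d-1}\times\bbR$, we consider cones of the form
\begin{equation}\label{eq:cone}
K=\{x\in\bbR^d:\ x_d>\psi(x')\},
\end{equation}
where $\psi$ is Lipschitz with constant $L$ and $\psi(tx')=t\psi(x')$ for $t>0$. The right circular cone of aperture $\theta\in(0,\pi)$, which is the cone studied in \cite{CDPW}, corresponds to $\psi(x')=|x'|\cot\theta$. The exit times of the walk and of the process are
\[
\tau_x=\inf\{n\ge1:x+S(n)\notin K\},\qquad
T_x=\inf\{t\ge0:x+Z(t)\notin K\}.
\]
Let $M$ be the Martin kernel of $K$ for $Z$ with pole at infinity, normalised by $M(e_d)=1$, where $e_d=(0,\ldots,0,1)$. It is homogeneous of order $\beta\in(0,\alpha)$, and by \cite{BPW} the limit
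\begin{equation}\label{eq:kappa}
\varkappa=\lim_{K\ni y\to0}\frac{\bbP(T_y>1)}{M(y)}
\end{equation}
exists and belongs to $(0,\infty)$. Our first result contains \cite[Theorem 1.1]{CDPW}, with the same constant $\varkappa$.

\begin{theorem}\label{thm1}
Assume \textup{(A)} and \eqref{eq:cone}. For every $x\in K$ the limit
\[
V(x)=\lim_{n\to\infty}\bbE[M(x+S(n));\tau_x>n]
\]
exists, is finite and strictly positive, and satisfies
\[
V(x)=\bbE[V(x+S(1));\tau_x>1].
\]
Moreover,
\begin{equation}\label{eq:main}
\bbP(\tau_x>n)\sim\varkappa\frac{V(x)}{n^{\beta/\alpha}},\quad\text{as }n\to\infty.
\end{equation}
\end{theorem}

Our second result contains \cite[Theorem 1.2]{CDPW}. By the \emph{meander} of $Z$ in $K$ we mean a process $me_K$ with paths in $D[0,1]$ such that, for every $u\in(0,1)$, the process $me_K(\cdot\vee u)$ is the weak limit, as $K\ni y\to0$, of $y+Z(\cdot\vee u)$ conditioned on $\{T_y>1\}$. This property determines the law of $me_K$.

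\begin{theorem}\label{thm2}
Assume \textup{(A)} and \eqref{eq:cone}. Then the meander exists and, for every $x\in K$, the process
\[
\xi_n(t)=\frac{x+S(\lfloor nt\rfloor)}{n^{1/\alpha}},\quad t\in[0,1],
\]
conditioned on $\{\tau_x>n\}$, converges weakly to $me_K$ in the Skorohod space $D[0,1]$.
\end{theorem}

\subsection{Comments on the assumptions and the method}
Condition (A) does not require a density. For instance, it holds for every $\alpha\in(0,2)$ if $X$ is the point of $\mathbb{Z}^d$ nearest to $Z(1)$. After a rotation, every non-empty open convex cone other than $\bbR^d$ has the form \eqref{eq:cone}. The extension beyond circular cones was anticipated in \cite[Section 1.2]{CDPW}.

The proof in \cite{CDPW} estimates the error $\bbE M(x+X)-M(x)$ made in a single step and compensates it by a Green potential, so as to obtain a supermartingale. Most of the work goes into the first and second differences of this potential, with separate arguments for $\alpha<1$ and $\alpha>1$. We estimate instead the error made in $n$ steps. There are three stages.

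First, (A) keeps $S$ within distance $n^{1/\alpha-\sigma}$ of $Z$ up to time $n$, with high probability, for some $\sigma>0$. The event $\{\tau_x>n\}$ is therefore squeezed between two survival events for $Z$ with slightly shifted starting points. This gives, for some $\varepsilon>0$,
\begin{align*}
\big|\bbE[M(x+S(n));\tau_x>n]-M(x)\big|&\le Cn^{-\varepsilon}(|x|+n^{1/\alpha})^\beta,\\
\bbP(\tau_x>n)&\le C\big(n^{-\beta/\alpha}|x|^\beta+n^{-\varepsilon}\big).
\end{align*}
Both bounds hold for \emph{all} $x\in K$, so we never have to show that the walk keeps away from $\partial K$.

Second, the latter bound improves itself. If $\bbP(\tau_x>n)$ is known to decay like $n^{-a}$, then the Markov property at time $n^{1-\varepsilon}$ multiplies the gap $\beta/\alpha-a$ by $1-\varepsilon$. Starting from $a=0$, we reach exponents arbitrarily close to $\beta/\alpha$.

Third, the factor $n^{-\varepsilon}$ in the former bound absorbs the remaining loss. Hence $\bbE[M(x+S(n));\tau_x>n]$ is a Cauchy sequence, and one more use of the Markov property gives \eqref{eq:main}.

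From potential theory we need only the three facts (M1)--(M3) of Section~\ref{sec:martin}. They concern the process $Z$ alone, and all three are used in \cite{CDPW} as well. We use no result of \cite{CDPW}, nor the sharp estimates of the Green function and the Martin kernel from \cite{Michalik}, nor the conditioned process constructed in \cite{KRS}.

\subsection{Literature overview}
Several ingredients of our argument come from the finite variance theory. In \cite{DW15}, once the harmonic function has been constructed, the tail of $\tau_x$ is found by stopping the walk before time $n^{1-\varepsilon}$, coupling it with a Brownian motion, and comparing exit times from shifted cones. The closest predecessor of our construction of $V$ is \cite{DW19}, where time-dependent shifts are combined with an iteration over time scales. That paper also bounds the increments of the limiting harmonic function as we do in Lemma~\ref{lem:M}. It relies on a Taylor estimate of the one-step error and, under its optimal moment conditions, on McConnell's moment bounds for $\tau_x$ \cite{McConnell}. Supermartingales built from Green potentials were used in \cite{DW24}, and the invariance principle was proved in \cite{DuW}. For recent work on local limit theorems see \cite{PPS}.

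It is pointed out in \cite{CDPW} that the Koml\'os--Major--Tusn\'ady coupling is not available when the variance is infinite. A gain of any small power of $n$ is enough for our purposes, and approximations of this quality by stable sums are classical; see Stout \cite{Stout} for the one-dimensional case. What we add is the use of such a coupling to construct $V$ itself, through bounds that are uniform up to the boundary, together with the self-improvement of the exponent. The dyadic decomposition in Lemma~\ref{lem:dyadic} is related to the halving recursion in \cite[Lemma 4.2]{CDPW}. As in that paper, we prove Theorem~\ref{thm2} first away from time zero and then control the initial part of the path.

For the stable process itself, the Martin kernel of a cone was constructed by Ba\~nuelos and Bogdan \cite{BB}. The asymptotics of the survival probability and the Yaglom limit are due to Bogdan, Palmowski and Wang \cite{BPW}; see \cite{BKLP} for more general cones.

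\subsection{Organisation of the paper}
Section~\ref{sec:prel} contains the properties of $M$, the coupling and the error estimates. The function $V$ is constructed in Section~\ref{sec:V}, and the proof of Theorem~\ref{thm1} is completed in Section~\ref{sec:tail}. Section~\ref{sec:flt} is devoted to Theorem~\ref{thm2}.

\section{Preliminaries}\label{sec:prel}
We fix a number $\gamma\in(\beta,\alpha)$. Constants $c,C>0$ may change from line to line. They may depend on $K$, on the law of $X$ and on exponents that have been fixed, but never on time or on the starting point. Constants that depend on $x$ are denoted by $C_x$. We put
\[
\widehat S(n)=\max_{k\le n}|S(k)|,\qquad
\widehat Z(t)=\sup_{u\le t}|Z(u)|,\qquad
Q_nf(x)=\bbE[f(x+S(n));\tau_x>n].
\]
By the Markov property, $Q_{m+n}=Q_mQ_n$. We recall that $p_Z(y)\ge c(1+|y|)^{-d-\alpha}$ and that $\bbE\widehat Z(t)^s=Ct^{s/\alpha}<\infty$ for $0<s<\alpha$.

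\subsection{Estimates of the Martin kernel}\label{sec:martin}
Let $\delta(x)=\mathrm{dist}(x,K^c)$. The following facts hold for every Lipschitz cone, and in particular for \eqref{eq:cone}.
\begin{itemize}
\item[(M1)] (\cite[Theorem 3.2]{BB}; see also \cite[Section 2]{BPW}.) The function $M\ge0$ vanishes outside $K$, is locally bounded, and is homogeneous of order $\beta\in(0,\alpha)$. In particular, $M(x)\le C|x|^\beta$. If $B\subset K$ is open and bounded, then the mean of $M$ at the position where $x+Z$ exits $B$ equals $M(x)$.
\item[(M2)] (\cite[Theorems 3.1 and 3.3]{BPW}.) The limit \eqref{eq:kappa} exists in $(0,\infty)$. As $K\ni y\to0$, the density of $y+Z(1)$ given $\{T_y>1\}$ converges pointwise to the density of a probability measure $\mu$ on $K$. Hence, by Scheff\'e's lemma, for every bounded measurable $g$,
\[
\lim_{K\ni y\to0}\frac{\bbE[g(y+Z(1));T_y>1]}{M(y)}=\varkappa\,\mu(g),
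\qquad\text{where }\mu(g)=\int g\,\ud\mu.
\]
\item[(M3)] (\cite[Lemma 3.2]{BKN}.) The function $M$ is smooth in $K$, and $|\nabla M(x)|\le CM(x)/\delta(x)$ there. (For $d=1$ this is clear, since $M(x)=x^{\alpha/2}$ on $K$.)
\end{itemize}

\begin{lemma}\label{lem:M}
For all $x\in\bbR^d$ and $t>0$,
\begin{equation}\label{eq:inv}
\bbE[M(x+Z(t));T_x>t]=M(x).
\end{equation}
Furthermore, there is $\lambda\in(0,1]$ such that, for every $R>0$,
\begin{equation}\label{eq:holder}
|M(x)-M(y)|\le CR^\beta\Big(\frac{|x-y|}{R}\Big)^{\lambda},\quad |x|,|y|\le R.
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{eq:inv} is \cite[Theorem 3.1]{BKLP}, and we recall the argument. Both sides vanish for $x\notin K$. For $x\in K$ let $T^R$ be the exit time of $x+Z$ from $K\cap B(0,R)$. By (M1) and the Markov property, $M(x)=\bbE M(x+Z(t\wedge T^R))$. Now let $R\to\infty$, using the integrable majorant $C(|x|+\widehat Z(t))^\beta$.

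By homogeneity it suffices to prove \eqref{eq:holder} for $R=1$. Consider the cone $K'=\{x:x_d>-L|x'|\}$, with index $\beta'>0$ and exit times $T'_x$. Applying (M1) and (M2) to $K'$ gives $\bbP(T'_y>1)\le C|y|^{\beta'}$ for all $y$. For every $z\in\partial K$ we have $K-z\subset K'$. Taking $z$ nearest to $x\in K$ and applying \eqref{eq:kappa}, we obtain for small $|x|$
\[
M(x)\le C\,\bbP(T_x>1)\le C\,\bbP(T'_{x-z}>1)\le C\delta(x)^{\beta'}.
\]
Put $\lambda=\beta'\wedge1$. By homogeneity and (M3), we have $M\le C\delta^\lambda$ and $|\nabla M|\le C\delta^{\lambda-1}$ at all points of $K$ in the closed unit ball.

If $|x-y|\ge\delta(x)/2$, then $\delta(x)$ and $\delta(y)$ are at most $3|x-y|$, and the bound on $M$ gives \eqref{eq:holder}. Otherwise $\delta\ge|x-y|$ on the segment from $x$ to $y$, and we integrate the bound on $\nabla M$ along it.
\end{proof}

\subsection{Coupling with the stable process}

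\begin{lemma}\label{lem:maximal}
Let $\alpha\ne1$. If \eqref{eq:dens} holds, and $\bbE X=0$ in the case $\alpha>1$, then \textup{(A)} holds.
\end{lemma}

\begin{proof}
Take a maximal coupling of $X$ and $Z(1)$. On the event $\{X\ne Z(1)\}$ the two vectors have the defective densities $(p_X-p_Z)^+$ and $(p_Z-p_X)^+$. Thus, for $\alpha<p<\alpha+\nu$,
\[
\bbE|X-Z(1)|^p\le2^p\int|y|^p\,|p_X(y)-p_Z(y)|\,\ud y<\infty.
\]
If $\alpha>1$, then both vectors have mean zero.
\end{proof}

From now on we assume (A). Decreasing $p$ if necessary, we may suppose that $p\le1$ if $\alpha<1$, and that $p\le2$ otherwise. Sample a path of $Z$ on $[0,1]$, then sample $X$ from its conditional law given $Z(1)$, and concatenate independent copies of this pair. This defines $S$ and $Z$ on one probability space, in such a way that $S(n)-Z(n)$ is a sum of $n$ independent copies of $X-Z(1)$. Consequently,
\begin{equation}\label{eq:Delta}
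\bbE\,\Delta(n)^p\le Cn,\qquad\text{where }\Delta(n)=\max_{k\le n}|S(k)-Z(k)|.
\end{equation}
For $p\le1$ this follows from the subadditivity of $t\mapsto t^p$. For $1<p\le2$ it follows from Doob's inequality and the von Bahr--Esseen inequality \cite{vBE}, applied to each coordinate. Since $\widehat S(n)\le\widehat Z(n)+\Delta(n)$ and $p>\alpha$, we also have
\begin{equation}\label{eq:mom}
\bbE\,\widehat S(n)^s\le Cn^{s/\alpha},\quad 0<s<\alpha.
\end{equation}

\begin{lemma}\label{lem:sandwich}
There is $\sigma\in(0,1)$ with the following property. For all $x\in K$ and $n\ge1$ there are non-random points $x_\pm\in\bbR^d$ and an event $G$ such that
\[
|x_\pm-x|\le Cn^{1/\alpha-\sigma},\qquad \bbP(G^c)\le Cn^{-\sigma},
\]
and on $G$ we have $|S(n)-Z(n)|\le n^{1/\alpha-\sigma}$ and
\begin{equation}\label{eq:sandwich}
\ind\{T_{x_-}>n\}\le\ind\{\tau_x>n\}\le\ind\{T_{x_+}>n\}.
\end{equation}
\end{lemma}

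\begin{proof}
Fix $q\in(\alpha,p)$ and put $r=n^{1/q}$, $v=2(1+L)re_d$ and $x_\pm=x\pm v$. Since $\psi$ is $L$-Lipschitz,
\begin{equation}\label{eq:shift}
z\in K,\ |y|\le2r\quad\Longrightarrow\quad z+y+v\in K.
\end{equation}
Write $T=T_{x_+}$, and let $G$ be the complement of the event
\[
\{\Delta(n)>r\}\cup\Big\{T\le n,\ \sup_{t\le1}|Z(T+t)-Z(T)|>r\Big\}.
\]
By \eqref{eq:Delta} and the strong Markov property of $Z$,
\[
\bbP(G^c)\le Cnr^{-p}+\bbP(\widehat Z(1)>r)\le Cn^{1-p/q}+Cn^{-\beta/q}.
\]
We may therefore take $\sigma=\min\{1/\alpha-1/q,\ p/q-1,\ \beta/q\}$.

It remains to check \eqref{eq:sandwich} on $G$. If $T_{x_-}>n$, then $x_-+Z(k)\in K$ for all $k\le n$, and \eqref{eq:shift} with $y=S(k)-Z(k)$ gives $x+S(k)\in K$. Next suppose that $T\le n$. As $x_+\in K$, we have $T>0$, so $k=\lceil T\rceil$ lies in $\{1,\ldots,n\}$, and $|Z(T)-S(k)|\le2r$. If $x+S(k)$ were in $K$, then \eqref{eq:shift} would give $x_++Z(T)\in K$. This is impossible, because $K$ is open and $Z$ is right-continuous. Hence $\tau_x\le n$.
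\end{proof}

\subsection{Error estimates}

\begin{proposition}\label{prop:error}
There is $\varepsilon\in(0,1)$ such that the following holds for all $x\in K$ and $n\ge1$. First,
\begin{equation}\label{eq:errM}
|Q_nM(x)-M(x)|\le Cn^{-\varepsilon}(|x|+n^{1/\alpha})^\beta.
\end{equation}
Second, if $g\colon\bbR^d\to[0,1]$ is Lipschitz, $\rho>0$ and $y=x/n^{1/\alpha}$, then
\begin{equation}\label{eq:errg}
\bigg|\bbE\Big[g\Big(\frac{x+S(n)}{n^{1/\alpha}}\Big);\tau_x>n\Big]-\varkappa\mu(g)M(y)\bigg|
\le\rho M(y)+C\big(|y|^\gamma+n^{-\varepsilon}\big),
\end{equation}
where $C$ depends on $g$ and $\rho$. In particular,
\begin{equation}\label{eq:crude}
\bbP(\tau_x>n)\le C\big(n^{-\beta/\alpha}|x|^\beta+n^{-\varepsilon}\big).
\end{equation}
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{lem:sandwich} and put $\varepsilon=\sigma\min\{\lambda,\ \gamma,\ 1-\beta/\gamma\}$.

\medskip
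\noindent\textit{1.\ Proof of \eqref{eq:errM}.}
Let $Y=|x|+n^{1/\alpha}+|S(n)|+|Z(n)|$. By \eqref{eq:mom}, $\bbE Y^\gamma\le C(|x|+n^{1/\alpha})^\gamma$. The three points $x+S(n)$ and $x_\pm+Z(n)$ have norm at most $CY$, so the values of $M$ at these points are at most $CY^\beta$. On $G$ the points are within $Cn^{-\sigma}Y$ of each other, so by \eqref{eq:holder} the values differ by at most $Cn^{-\varepsilon}Y^\beta$. Together with \eqref{eq:sandwich} this gives
\begin{align*}
M(x_-+Z(n))\ind\{T_{x_-}>n\}-H
&\le M(x+S(n))\ind\{\tau_x>n\}\\
&\le M(x_++Z(n))\ind\{T_{x_+}>n\}+H,
\end{align*}
where $H=CY^\beta(n^{-\varepsilon}+\ind_{G^c})$. Taking expectations and using \eqref{eq:inv}, we get
\[
M(x_-)-\bbE H\le Q_nM(x)\le M(x_+)+\bbE H.
\]
By H\"older's inequality,
\[
\bbE H\le C(\bbE Y^\gamma)^{\beta/\gamma}\big(n^{-\varepsilon}+\bbP(G^c)^{1-\beta/\gamma}\big)
\le Cn^{-\varepsilon}(|x|+n^{1/\alpha})^\beta.
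\]
By \eqref{eq:holder}, the same bound holds for $|M(x_\pm)-M(x)|$, and \eqref{eq:errM} follows.

\medskip
\noindent\textit{2.\ Proof of \eqref{eq:errg}.}
Put $\Phi(z)=\bbE[g(z+Z(1));T_z>1]$ and $y_\pm=x_\pm/n^{1/\alpha}$. Since $g$ is bounded and Lipschitz, Lemma~\ref{lem:sandwich} and the scaling of $Z$ give
\begin{equation}\label{eq:Phi1}
\Phi(y_-)-Cn^{-\sigma}\le\bbE\Big[g\Big(\frac{x+S(n)}{n^{1/\alpha}}\Big);\tau_x>n\Big]\le\Phi(y_+)+Cn^{-\sigma}.
\end{equation}
Next,
\begin{equation}\label{eq:Phi2}
|\Phi(z)-\varkappa\mu(g)M(z)|\le\rho M(z)+C|z|^\gamma,\quad z\in\bbR^d.
\end{equation}
Indeed, the left-hand side vanishes outside $K$. Near the origin it is at most $\rho M(z)$, by (M2). Away from the origin it is at most $1+C|z|^\beta\le C|z|^\gamma$. Finally, $|y_\pm-y|\le Cn^{-\sigma}$, so that, using \eqref{eq:holder},
\[
|y_\pm|^\gamma\le C(|y|^\gamma+n^{-\varepsilon}),\qquad
|M(y_\pm)-M(y)|\le Cn^{-\varepsilon}(1+|y|)^\beta\le C(|y|^\gamma+n^{-\varepsilon}).
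\]
Inserting \eqref{eq:Phi2} with $z=y_\pm$ into \eqref{eq:Phi1} now yields \eqref{eq:errg}.

\medskip
\noindent\textit{3.\ Proof of \eqref{eq:crude}.}
For $|y|>1$ the bound is trivial. For $|y|\le1$ take $g\equiv1$ and $\rho=1$ in \eqref{eq:errg}, and note that $M(y)+|y|^\gamma\le C|y|^\beta$.
\end{proof}

\section{Construction of the harmonic function}\label{sec:V}

\subsection{Moments of the killed walk}
When Proposition~\ref{prop:error} is applied after the walk has survived for $m$ steps, the errors are controlled by the moments
\[
W_s(x,m)=\bbE\big[(m^{1/\alpha}+|x+S(m)|)^s;\tau_x>m\big].
\]
We first show that a bound on the survival probability implies a bound on these moments.

\begin{lemma}\label{lem:dyadic}
Let $0\le a<s/\alpha<1$, $x\in K$ and $A\ge1$. Suppose that $\bbP(\tau_x>n)\le An^{-a}$ for all $n\ge1$. Then, for all $n\ge1$ and with $C$ independent of $x$ and $A$,
\[
\bbE[\widehat S(n)^s;\tau_x>n]\le CAn^{s/\alpha-a}
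\qquad\text{and}\qquad
W_s(x,n)\le C\big(|x|^s+An^{s/\alpha-a}\big).
\]
\end{lemma}

\begin{proof}
For $j\ge0$ let $U_j=\max_{k\le2^j}|S(2^j+k)-S(2^j)|$. Then
\[
\widehat S(n)\ind\{\tau_x>n\}\le|S(1)|+\sum_{j:\,2^j<n}U_j\ind\{\tau_x>2^j\}.
\]
The variable $U_j$ is independent of $\{\tau_x>2^j\}$, so \eqref{eq:mom} gives
\[
\bbE[U_j^s;\tau_x>2^j]\le CA\,2^{j(s/\alpha-a)}.
\]
These bounds grow geometrically in $j$, and the functional $U\mapsto(\bbE|U|^s)^{1/(s\vee1)}$ is subadditive. Summing over $j$ gives the first claim. The second follows from the first and the hypothesis, since $|x+S(n)|\le|x|+\widehat S(n)$.
\end{proof}

Conversely, by \eqref{eq:crude}, a bound on the moments implies a better bound on the survival probability.

\begin{lemma}\label{lem:boot}
For every $s\in[\beta,\alpha)$ and $\eta>0$,
\[
W_s(x,n)\le C(1+|x|)^s\,n^{(s-\beta)/\alpha+\eta},\quad x\in K,\ n\ge1.
\]
\end{lemma}

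\begin{proof}
Call $a\in[0,\beta/\alpha)$ \emph{admissible} if there is $C$ such that
\[
\bbP(\tau_x>n)\le C(1+|x|)^\beta n^{-a},\quad x\in K,\ n\ge1.
\]
For an admissible $a$, Lemma~\ref{lem:dyadic} gives
\begin{equation}\label{eq:adm}
W_s(x,n)\le C(1+|x|)^s\,n^{s/\alpha-a},\quad s\in[\beta,\alpha).
\end{equation}
It is thus enough to find admissible numbers arbitrarily close to $\beta/\alpha$.

Let $a$ be admissible and put $m=\lceil n^{1-\varepsilon}\rceil\le n$. Note that $n^{-\varepsilon}\le m/n\le(m/n)^{\beta/\alpha}$. By the Markov property at time $m$, \eqref{eq:crude} and \eqref{eq:adm},
\begin{align*}
\bbP(\tau_x>2n)\le\bbP(\tau_x>m+n)
&\le C\,\bbE\big[n^{-\beta/\alpha}|x+S(m)|^\beta+n^{-\varepsilon};\tau_x>m\big]\\
&\le Cn^{-\beta/\alpha}W_\beta(x,m)\\
&\le C(1+|x|)^\beta\,n^{-\beta/\alpha+(1-\varepsilon)(\beta/\alpha-a)}.
\end{align*}
As $\bbP(\tau_x>n)$ is monotone in $n$, the number $a'$ defined by $\beta/\alpha-a'=(1-\varepsilon)(\beta/\alpha-a)$ is admissible too. Since $0$ is admissible, so is $(1-(1-\varepsilon)^k)\beta/\alpha$ for every $k\ge1$.
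\end{proof}

\subsection{The harmonic function}

\begin{proposition}\label{prop:V}
The limit $V(x)=\lim_{n\to\infty}Q_nM(x)$ exists and is finite for every $x\in K$. Moreover, $Q_1V=V$ and $V>0$ on $K$.
\end{proposition}

\begin{proof}
Let $2m\le N\le4m$. By \eqref{eq:errM} and Lemma~\ref{lem:boot} with $s=\beta$ and $\eta=\varepsilon/2$,
\begin{align*}
|Q_NM(x)-Q_mM(x)|&=|Q_m(Q_{N-m}M-M)(x)|\\
&\le Cm^{-\varepsilon}W_\beta(x,m)\le Cm^{-\varepsilon/2}(1+|x|)^\beta.
\end{align*}
Any $N\ge2m$ can be reached through a chain $m,2m,\ldots,2^jm,N$ whose consecutive ratios lie in $[2,4]$. Summing a geometric series, we see that the final bound holds for all $N\ge2m$, with a larger $C$. Hence the limit $V$ exists and
\begin{equation}\label{eq:rate}
|V(x)-Q_mM(x)|\le Cm^{-\varepsilon/2}(1+|x|)^\beta,\quad x\in K,\ m\ge1.
\end{equation}
Since $\bbE|X|^\beta<\infty$, the bound \eqref{eq:rate} allows us to let $m\to\infty$ in $Q_1Q_mM=Q_{m+1}M$. This gives $Q_1V=V$.

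Clearly $V\ge0$. Taking $m=\lceil|x|^\alpha\rceil$ in \eqref{eq:rate} and \eqref{eq:errM}, we find that
\begin{equation}\label{eq:VM}
|V(x)-M(x)|\le C|x|^{\beta-\alpha\varepsilon/2},\quad x\in K,\ |x|\ge1.
\end{equation}
Choose $b\in(0,1/6)$ such that $M\ge1/2$ on $B(e_d,3b)$. Then $M\ge t^\beta/2$ on the ball $B_t=B(te_d,3bt)\subset K$, and \eqref{eq:VM} shows that $V>0$ on $B_t$ for large $t$. For a fixed $x\in K$ and all large $t$,
\[
\bbP(x+X\in B_t)\ge\bbP(|Z(1)-te_d|<bt)-\bbP(|X-Z(1)|>bt)\ge ct^{-\alpha}-Ct^{-p}>0.
\]
Therefore $V(x)=Q_1V(x)\ge\bbE[V(x+X);x+X\in B_t]>0$.
\end{proof}

\section{Asymptotic behaviour of $\bbP(\tau_x>n)$}\label{sec:tail}

\begin{proof}[Proof of Theorem~\ref{thm1}]
In view of Proposition~\ref{prop:V}, only \eqref{eq:main} remains to be shown. Fix $x\in K$, a Lipschitz function $g\colon\bbR^d\to[0,1]$ and $\rho>0$. For large $N$ put
\[
m=\lceil N^{1-\varepsilon}\rceil,\qquad n=N-m.
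\]
Then $n\sim N$ and $n^{-\varepsilon}\le m/n\le(m/n)^{\gamma/\alpha}$. We use the Markov property at time $m$ and apply \eqref{eq:errg} with the starting point $x+S(m)$. After multiplication by $n^{\beta/\alpha}$ this gives
\begin{multline*}
\bigg|n^{\beta/\alpha}\,\bbE\Big[g\Big(\frac{x+S(N)}{n^{1/\alpha}}\Big);\tau_x>N\Big]-\varkappa\mu(g)Q_mM(x)\bigg|\\
\le\rho\,Q_mM(x)+Cn^{(\beta-\gamma)/\alpha}W_\gamma(x,m).
\end{multline*}
By Lemma~\ref{lem:boot}, the last term is at most
\[
C_x(m/n)^{(\gamma-\beta)/\alpha}m^\eta\le C_xN^{\eta-\varepsilon(\gamma-\beta)/\alpha},
\]
which tends to zero if we choose $\eta<\varepsilon(\gamma-\beta)/\alpha$. Since $Q_mM(x)\to V(x)$ and $\rho$ is arbitrary,
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}N^{\beta/\alpha}\,\bbE\Big[g\Big(\frac{x+S(N)}{n^{1/\alpha}}\Big);\tau_x>N\Big]=\varkappa\mu(g)V(x).
\end{equation}
The choice $g\equiv1$ gives \eqref{eq:main}.
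\end{proof}

Because $n\sim N$ and $V(x)>0$, relation \eqref{eq:limit} for general $g$ also shows that
\begin{equation}\label{eq:yaglom}
\bbP\Big(\frac{x+S(N)}{N^{1/\alpha}}\in\cdot\ \Big|\ \tau_x>N\Big)\Rightarrow\mu,\quad\text{as }N\to\infty.
\end{equation}

\section{Conditional functional limit theorem}\label{sec:flt}

\subsection{Convergence away from time zero}
For $f\in D[0,1]$ and $u\in(0,1)$ put
\[
f^u(t)=f(t\vee u),\qquad I(f)=\inf_{t\in[0,1]}\big(f_d(t)-\psi(f'(t))\big),
\]
where $f=(f',f_d)$. The functional $I$ is invariant under time changes and Lipschitz in the uniform norm, so it is continuous on $D[0,1]$. Let $\Xi$ have law $\mu$ and be independent of $Z$, and define
\[
\zeta_u(t)=u^{1/\alpha}\Xi+Z(t\vee u)-Z(u),\quad t\in[0,1].
\]

\begin{lemma}\label{lem:away}
Let $u\in(0,1)$. The event $\{I(\zeta_u)>0\}$ has positive probability. The law $\bbM_u$ of $\zeta_u$ conditioned on this event is the weak limit of both
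\begin{itemize}
\item[(i)] the law of $\xi_n^u$ given $\{\tau_x>n\}$, as $n\to\infty$, for every $x\in K$;
\item[(ii)] the law of $(y+Z)^u$ given $\{T_y>1\}$, as $K\ni y\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $k=\lfloor nu\rfloor$ and write
\[
\xi_n^u(t)=\frac{x+S(k)}{n^{1/\alpha}}+\frac{S(\lfloor n(t\vee u)\rfloor)-S(k)}{n^{1/\alpha}}.
\]
Given $\{\tau_x>k\}$, the two summands are independent. The first converges weakly to $u^{1/\alpha}\Xi$, by \eqref{eq:yaglom}. The law of the second is not affected by the conditioning. By \eqref{eq:Delta} we have $S(n)/n^{1/\alpha}\Rightarrow Z(1)$, so Skorohod's functional limit theorem \cite{Skorohod} shows that the second summand converges to $Z(\cdot\vee u)-Z(u)$. Thus $\xi_n^u$, conditioned on $\{\tau_x>k\}$, converges weakly to $\zeta_u$.

Since $\mu$ has a density and $I(f+he_d)=I(f)+h$ for $h\in\bbR$, we have $\bbP(I(\zeta_u)=0)=0$. Hence $\{I>0\}$ is a continuity set for $\zeta_u$. Furthermore,
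\[
\{\tau_x>n\}=\{\tau_x>k\}\cap\{I(\xi_n^u)>0\}.
\]
It follows from \eqref{eq:main} that $\bbP(I(\zeta_u)>0)=\lim\bbP(\tau_x>n)/\bbP(\tau_x>k)=u^{\beta/\alpha}>0$, and conditioning on $\{I>0\}$ gives (i).

For (ii), note that by (M2) and scaling, $y+Z(u)$ conditioned on $\{T_y>u\}$ converges weakly to $u^{1/\alpha}\Xi$. Under the same conditioning, $(y+Z)^u$ therefore converges to $\zeta_u$. On $\{T_y>u\}$ the event $\{T_y>1\}$ contains $\{I((y+Z)^u)>0\}$ and is contained in $\{I((y+Z)^u)\ge0\}$, so we conclude as before.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
Fix $x\in K$. By \eqref{eq:main}, Lemma~\ref{lem:dyadic} applies with $a=\beta/\alpha$, $s=\gamma$ and $A=C_x$. With $k=\lfloor nu\rfloor$ we have $\sup_t|\xi_n(t)-\xi_n^u(t)|\le2\widehat S(k)/n^{1/\alpha}$. Hence, by Markov's inequality and \eqref{eq:main}, for every $h>0$,
\begin{equation}\label{eq:zero}
\bbP\Big(\sup_t|\xi_n(t)-\xi_n^u(t)|>h\ \Big|\ \tau_x>n\Big)
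\le\frac{2^\gamma\,\bbE[\widehat S(k)^\gamma;\tau_x>k]}{h^\gamma n^{\gamma/\alpha}\,\bbP(\tau_x>n)}
\le C_xh^{-\gamma}u^{(\gamma-\beta)/\alpha}.
\end{equation}

The Skorohod topology is given by a complete separable metric which is dominated by the uniform distance. The corresponding Prokhorov metric $\pi$ is complete and metrises weak convergence, see \cite[Sections 6 and 12]{Billingsley}. Let $\bbP_n$ be the law of $\xi_n$ given $\{\tau_x>n\}$. By \eqref{eq:zero} and Lemma~\ref{lem:away}(i),
\[
\lim_{u\to0}\ \limsup_{n\to\infty}\ \pi(\bbP_n,\bbM_u)=0.
\]
Thus $(\bbP_n)$ is a Cauchy sequence, and it converges to the law of some process $\xi$.

It remains to identify $\xi$. For all but countably many $u$, this process is almost surely continuous at $u$. For such $u$, the continuous mapping theorem and Lemma~\ref{lem:away}(i) show that $\xi^u$ has law $\bbM_u$. But $\bbM_u$ is absolutely continuous with respect to the law of $\zeta_u$, which has no fixed discontinuities. So there are no exceptional values of $u$ in $(0,1)$. By Lemma~\ref{lem:away}(ii), the process $\xi$ is the meander. \qed

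\end{document}
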